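\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\JS}{JS}
\DeclareMathOperator{\js}{Jc}
\DeclareMathOperator{\im}{Im}
\def\R{\mathbb R}
\def\CC{\mathcal C}

\begin{document}

\title[Diagonal Jacobi-Stirling numbers]{A short proof of the P\'olya frequency criterion\\ for diagonal Jacobi-Stirling numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the theorem of Lin and Zeng that, for fixed $k\geq1$, the two Jacobi-Stirling diagonals
$$
\{\JS(k+n,n;z)\}_{n\geq0}\quad\text{and}\quad\{\js(k+n,n;z)\}_{n\geq0}
$$
are P\'olya frequency sequences if and only if $-1\leq z\leq1$. Sufficiency is read off from one logarithmic derivative. Necessity follows from Newton's inequality and one determinant, which also repairs a faulty step in the original argument. Finally, we show that the same criterion applies to each diagonal taken alone exactly when $k$ is odd.
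\end{abstract}

\maketitle

\section{Introduction}

Let $z$ be a real number. The two kinds of \emph{Jacobi-Stirling numbers} are generated, for $n,k\geq1$, by
\begin{align}
\js(n,k;z)&=\js(n-1,k-1;z)+(n-1)(n-1+z)\js(n-1,k;z),\label{rec1}\\
\JS(n,k;z)&=\JS(n-1,k-1;z)+k(k+z)\JS(n-1,k;z).\label{rec2}
\end{align}
Both equal $1$ at $n=k=0$, and both vanish at all other pairs with $n=0$ or $k\leq0$. Table~\ref{tab} shows how the second diagonals begin.

\begin{table}[ht]
\caption{The diagonals for $k=2$}\label{tab}
\begin{scriptsize}
\begin{tabular}{c|cccc}
$n$&$1$&$2$&$3$&$4$\\ \hline
$\JS(2+n,n;z)$&$(1+z)^2$&$21+24z+7z^2$&$147+120z+25z^2$&$627+400z+65z^2$\\
$\js(2+n,n;z)$&$4+6z+2z^2$&$49+48z+11z^2$&$273+200z+35z^2$&$1023+600z+85z^2$
\end{tabular}
\end{scriptsize}
\end{table}

To a real sequence $\{a_n\}_{n\geq0}$ we attach the Toeplitz matrix $(a_{j-i})_{i,j\geq0}$, with $a_n=0$ for $n<0$. When this matrix has no negative minor, one speaks of a \emph{P\'olya frequency} (PF) sequence. Mongelli~\cite{mo} examined this property for rows and columns of the Jacobi-Stirling triangles. For the diagonals, the case $z=1$ goes back to Egge~\cite{eg}, and the general statement is the main theorem of Lin and Zeng~\cite[Theorem~1.1]{LZ}.

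\begin{theorem}\label{main}
Fix an integer $k\geq1$. The sequences $\{\JS(k+n,n;z)\}_{n\geq0}$ and $\{\js(k+n,n;z)\}_{n\geq0}$ are both PF if and only if $-1\leq z\leq1$. More precisely:
\begin{itemize}
\item[(i)] if $-1\leq z\leq1$, both sequences are PF;
\item[(ii)] if $z<-1$, the sequence $\{\js(k+n,n;z)\}_{n\geq0}$ has a negative term;
\item[(iii)] if $z>1$, the sequence $\{\JS(k+n,n;z)\}_{n\geq0}$ is not PF.
\end{itemize}
\end{theorem}

The proof in~\cite{LZ} finds the exact degree of the numerator of the generating function, derives a recurrence for its coefficients, and locates its zeros by two interlacing arguments. It quotes Egge's theorem for $z=\pm1$, and it relies on the characterization of rational PF generating functions~\cite{AESW,Brenti}. Its necessity part asserts that the numerator has a positive zero whenever $z>1$, which fails for $k=2$ and $z=3$ (see Remark~\ref{gap}).

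Our proof needs no interlacing, no coefficient recurrence and no characterization theorem. One lemma gives~(i) for both kinds and for the whole closed interval. Beyond basic linear algebra, the only result we quote in a proof is Newton's inequality.

The abstract of~\cite{LZ} states the criterion for each of the two sequences separately. This stronger form is true for odd $k$ and false for every even $k$.

\begin{theorem}\label{parity}
Fix an integer $k\geq1$.
\begin{itemize}
\item[(i)] If $k$ is odd, each of the two sequences in Theorem~\ref{main} is PF if and only if $-1\leq z\leq1$.
\item[(ii)] If $k$ is even, there is an $\varepsilon>0$ such that $\{\JS(k+n,n;z)\}_{n\geq0}$ is PF for $-1-\varepsilon<z\leq1$ and $\{\js(k+n,n;z)\}_{n\geq0}$ is PF for $-1\leq z<1+\varepsilon$.
\end{itemize}
\end{theorem}

Section~\ref{sec:main} contains the entire proof of Theorem~\ref{main}. Section~\ref{sec:parity} is a complement, in which we prove Theorem~\ref{parity} and give numerical examples.

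\section{PF properties of the pair of diagonals}\label{sec:main}

Write $\theta=x\frac{d}{dx}$. Let $\CC$ be the set of rational functions
\begin{equation}\label{class}
F(x)=\frac{xP(x)}{(1-x)^d},\qquad P(x)=C\prod_{i=1}^{p}(x+r_i),
\end{equation}
with $C>0$, all $r_i\geq0$, and integers $p\geq0$ and $d\geq p+2$.

The Taylor coefficients of any $F\in\CC$ form a PF sequence, for the usual reason. Multiplying power series multiplies the leading square sections of their Toeplitz matrices. For $x+r$ with $r\geq0$, and for $1/(1-x)$, these sections are products of nonnegative bidiagonal matrices. So all minors are nonnegative by the Cauchy-Binet formula. Note also that initial zeros do not affect the PF property, since they only add zero columns to the Toeplitz matrix.

\begin{lemma}\label{closure}
If $F\in\CC$ and $-1\leq c\leq1$, then $(\theta+c)F\in\CC$.
\end{lemma}

\begin{proof}
With $F$ as in~\eqref{class}, we have
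\begin{equation}\label{Q}
(\theta+c)F=\frac{xQ(x)}{(1-x)^{d+1}},\qquad Q=(1-x)\bigl((1+c)P+xP'\bigr)+d\,xP.
\end{equation}
Here $\deg Q\leq p+1$ and $Q(1)>0$, so it is enough to show that $Q$ has no complex zero outside $(-\infty,0]$. Such a zero would be a zero of
\begin{equation}\label{phi}
\varphi(x)=\frac{Q(x)}{(1-x)P(x)}=1+c+\sum_{i=1}^p\frac{x}{x+r_i}+d\,\frac{x}{1-x}.
\end{equation}
If $0<x<1$, then $\varphi(x)>1+c\geq0$. If $x>1$, then $\varphi(x)<1+c+p-d\leq0$. If $x$ is not real, then
$$
\frac{\im\varphi(x)}{\im x}=\sum_{i=1}^p\frac{r_i}{|x+r_i|^2}+\frac{d}{|1-x|^2}>0.
$$
In each case $\varphi(x)\neq0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{main}~(i)}]
Put
$$
F_k(x;z)=\sum_{n\geq0}\JS(k+n,n;z)x^n,\qquad G_k(x;z)=\sum_{n\geq0}\js(k+n,n;z)x^{k+n}.
$$
Then $F_0=G_0=1/(1-x)$, and for $k\geq1$ the recurrences \eqref{rec2} and \eqref{rec1} read
\begin{equation}\label{FG}
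F_k=\frac1{1-x}\,(\theta+z)\,\theta F_{k-1},\qquad G_k=\frac x{1-x}\,(\theta+z)\,\theta G_{k-1}.
\end{equation}
The set $\CC$ contains $\theta F_0=\theta G_0=x/(1-x)^2$. It is closed under multiplication by $1/(1-x)$ and by $x/(1-x)$, and by Lemma~\ref{closure} it is closed under $\theta$ and $\theta+z$. Hence $F_k,G_k\in\CC$ for all $k\geq1$.
\end{proof}

For the converse we extend the diagonals to negative arguments. Define polynomials $f_k(t;z)$ in $t$ by $f_0=1$ and, for $k\geq1$,
\begin{equation}\label{f}
f_k(0;z)=0,\qquad f_k(t;z)-f_k(t-1;z)=t(t+z)f_{k-1}(t;z).
\end{equation}
By induction $f_k$ has degree $3k$ and positive leading coefficient, and \eqref{rec2} gives $f_k(n;z)=\JS(k+n,n;z)$ for $n\geq0$.

Let $u_i=i(i+z)$, and let $e_k(m)$ be the $k$th elementary symmetric function of $u_1,\ldots,u_m$. These numbers are determined by $e_0(m)=1$, $e_k(0)=0$ for $k\geq1$, and
\begin{equation}\label{e}
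e_k(m)=e_k(m-1)+u_me_{k-1}(m-1)\qquad(k,m\geq1).
\end{equation}
We obtain the known identities (see~\cite{mon2} and~\cite[Proposition~8]{GLZ})
\begin{equation}\label{recip}
e_k(m)=\js(m+1,m+1-k;z)=(-1)^kf_k(-m-1;-z)\qquad(m\geq0).
\end{equation}
Indeed, the last two expressions satisfy the same initial conditions and recurrence as $e_k(m)$. For the first this is~\eqref{rec1}; for the second, replace $z$ by $-z$ in~\eqref{f} and take $t=0$ and $t=-m$.

Recall \emph{Newton's inequality}~\cite[\S\S2.22 and~4.3]{HLP}: the elementary symmetric functions of any $m$ real numbers satisfy
$$
e_j^2\geq\Bigl(1+\frac1j\Bigr)\Bigl(1+\frac1{m-j}\Bigr)e_{j-1}e_{j+1}\qquad(1\leq j<m).
$$
As $e_{j+1}=0$ for $j\geq m$, we can never have $e_{j-1}e_{j+1}\geq e_j^2>0$.

\begin{lemma}\label{negative}
If $z<-1$ and $k\geq1$, then $e_k(m)<0$ for some $m\geq k$.
\end{lemma}

\begin{proof}
We have $e_1(1)=1+z<0$. By~\eqref{recip}, each $e_j(m)$ is a polynomial in $m$ with positive leading coefficient. So there is a largest $m$ such that $e_j(m)<0$ for some $j\in\{1,\ldots,k\}$. Clearly $m\geq j$, and we claim that $j=k$.

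First, $u:=u_{m+1}$ is positive, for otherwise $u_1,\ldots,u_m$ would all be negative and $e_1(m+1)<0$. If $j<k$, then $e_j(m+1)\geq0$ and $e_{j+1}(m+1)\geq0$ by the choice of $m$. By~\eqref{e}, this means
$$
u\,e_{j-1}(m)\geq|e_j(m)|\quad\text{and}\quad e_{j+1}(m)\geq u\,|e_j(m)|.
$$
Multiplying gives $e_{j-1}(m)e_{j+1}(m)\geq e_j(m)^2>0$, contrary to Newton's inequality.
\end{proof}

\begin{lemma}\label{sign}
Let $f$ be a real polynomial of degree $d$ such that $\{f(n)\}_{n\geq0}$ is PF. Then $(-1)^df(-s)\geq0$ for every integer $s\geq1$.
\end{lemma}

\begin{proof}
Consider the matrix $M=(f(j-i))$ of order $d+2$ with
$$
i\in\{0,1,\ldots,d\}\cup\{d+s\},\qquad j\in\{d\}\cup\{d+s,\ldots,2d+s\}.
$$
The polynomials $f(t),f(t-1),\ldots,f(t-d)$ form a basis of the polynomials of degree at most $d$, because their iterated differences have degrees $d,d-1,\ldots,0$. Hence the last row of $M$ is a combination of the others, and $\det M=0$. Moreover, the minor $\Delta$ obtained by deleting the last row and the first column is nonzero, since it evaluates this basis at $d+1$ distinct points.

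The only entry of $M$ with $j<i$ is $f(-s)$, in the lower left corner. Replacing it by $0$ turns $M$ into a submatrix $M'$ of the Toeplitz matrix. Therefore $\Delta>0$ and
$$
0\leq\det M'=\det M-(-1)^{d+1}f(-s)\Delta=(-1)^df(-s)\Delta,
$$
which proves the lemma.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{main}~(ii) and (iii)}]
Part (ii) is Lemma~\ref{negative} combined with~\eqref{recip}. If $z>1$, apply Lemma~\ref{negative} and~\eqref{recip} with $-z$ in place of $z$. They give an $m\geq k$ with $(-1)^{3k}f_k(-m-1;z)<0$. By Lemma~\ref{sign}, the sequence $\{f_k(n;z)\}_{n\geq0}$ is not PF.
\end{proof}

\begin{remark}
Each of the three lemmas has antecedents. Lemma~\ref{closure} is essentially the case of a linear factor in Wagner's much deeper theorem on Hadamard products~\cite{Wagner}. Our proof of it is the classical logarithmic derivative argument behind the theorems of Gauss-Lucas and Laguerre. The case $c=0$ is familiar from descent polynomials; see~\cite[Section~4]{MW} for a recent treatment by interlacing. The use of Newton's inequality in Lemma~\ref{negative} resembles a standard argument about the cones $\{e_1>0,\ldots,e_k>0\}$ of G\aa rding~\cite{Garding}. Lemma~\ref{sign} is a weak form of the known fact that $\{(-1)^df(-n-1)\}_{n\geq0}$ is again PF; see~\cite[Section~2]{BC} and~\cite[Section~2]{Vi}. There it is deduced from the characterization theorem of~\cite{AESW}, which the determinant above avoids.
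\end{remark}

\section{PF properties of a single diagonal}\label{sec:parity}

Formula~\eqref{Q} holds for every polynomial $P$ and every $c$. So~\eqref{FG} shows that, for $k\geq1$,
$$
F_k(x;z)=\frac{xP_k(x;z)}{(1-x)^{3k+1}}\quad\text{with}\quad P_k\in\R[x,z],
$$
and $P_k(0;z)=\JS(k+1,1;z)=(1+z)^k$. The substitution $x\mapsto1/x$ changes $\theta$ into $-\theta$ and fixes $x/(1-x)^2$. Thus induction on~\eqref{FG} gives the following relation, which also appears in~\cite{LZ}:
\begin{equation}\label{reverse}
G_k(x;-z)=(-1)^{k+1}F_k(1/x;z)=\frac{x^{3k}P_k(1/x;z)}{(1-x)^{3k+1}}\qquad(k\geq1).
\end{equation}
By~\eqref{recip}, the series on the left is $x^{k+1}\prod_{i=1}^ki(i-z)$ plus higher terms. Hence, for $z<1$, the polynomial $P_k(x;z)$ has degree $2k-1$ in $x$ and positive leading coefficient.

The next lemma is essentially Egge's~\cite[Theorem~5.1]{eg}. It comes at little cost from the proof of Lemma~\ref{closure}.

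\begin{lemma}\label{simple}
The polynomial $P_k(x;-1)$ has a simple zero at $0$ and $2k-2$ simple negative zeros.
\end{lemma}

\begin{proof}
All $2k-1$ zeros are real and nonpositive, because $F_k(x;-1)\in\CC$. The zero at $0$ is simple, since $f_k(1;-1)=0$ and $f_k(2;-1)=2^k$ by~\eqref{f}.

By~\eqref{FG}, it remains to check in Lemma~\ref{closure} that the negative zeros of $Q$ are simple if those of $P$ are. In that case~\eqref{Q} shows that $P$ and $Q$ have no common negative zero. So a negative zero of $Q$ is a zero of $\varphi$ of the same order, and this order is one because
$$
\varphi'(x)=\sum_{i=1}^p\frac{r_i}{(x+r_i)^2}+\frac d{(1-x)^2}>0
$$
at that point.
\end{proof}

\subsection{Proof of Theorem~\ref{parity}}
(i) Let $k$ be odd. Theorem~\ref{main} leaves two cases. If $z<-1$, then $\JS(k+1,1;z)=(1+z)^k<0$, so the diagonal of the second kind is not PF. If $z>1$, consider the polynomial $g(t)=(-1)^kf_k(-t;-z)$ of degree $3k$. By~\eqref{recip} and $g(0)=0$, the sequence $\{g(n)\}_{n\geq0}$ is the diagonal of the first kind preceded by $k$ zeros. It is not PF by Lemma~\ref{sign}, since
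$$
(-1)^{3k}g(-1)=f_k(1;-z)=(1-z)^k<0.
$$

(ii) Let $k$ be even. Simple real zeros stay real under a small real perturbation. So, by Lemma~\ref{simple}, for $z$ near $-1$ we have
$$
P_k(x;z)=C\prod_{i=1}^{2k-1}(x+r_i),
$$
where $C,r_2,\ldots,r_{2k-1}>0$ and $r_1$ is real. As $P_k(0;z)=(1+z)^k\geq0$, we get $r_1\geq0$. Thus $F_k(x;z)\in\CC$, and $G_k(x;-z)\in\CC$ by~\eqref{reverse}. Together with Theorem~\ref{main}~(i), this proves the claim.\qed

\begin{remark}\label{gap}
From Table~\ref{tab} we find
$$
P_2(x;z)=(1+z)^2+(14+10z)x+(21-6z-3z^2)x^2+2(1-z)(2-z)x^3.
$$
In particular,
$$
100\,P_2(x;-11/10)=1+300x+2397x^2+1302x^3.
$$
This cubic has signs $+,-,+,-$ at $x=0,-\frac1{10},-1,-2$, so it has three negative zeros. Hence $\{\JS(2+n,n;-11/10)\}_{n\geq0}$ and $\{\js(2+n,n;11/10)\}_{n\geq0}$ are PF sequences. Also,
$$
P_2(x;3)=16+4x\bigl((x-3)^2+2\bigr)
$$
has no positive zero. So Theorem~\ref{main}~(iii) cannot be obtained by producing a positive zero of the numerator, as is attempted in the arXiv version of~\cite{LZ}.
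\end{remark}

\subsection{An open problem}
For even $k$, the set of $z$ for which $\{\JS(k+n,n;z)\}_{n\geq0}$ is PF lies in $(-\infty,1]$ and strictly contains $[-1,1]$. Is this set an interval, and if so, how does its left endpoint depend on $k$?

\end{document}
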